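\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[centering,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\bs{\boldsymbol}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Dc{\mathcal D}
\def\Gc{\mathcal G}
\def\Sc{\mathcal S}
\def\Wc{\mathcal W}
\def\gl{\mathfrak{gl}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\dom{\operatorname{dom}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\us}[1]{\underline{\boldsymbol{#1}}}
\newcommand{\hla}{\hat{\boldsymbol\lambda}}
\newcommand{\hmu}{\hat{\boldsymbol\mu}}
\newcommand{\ha}[1]{\left\langle#1\right\rangle}

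\begin{document}

\title[The $b$-Whittaker transform and the Baxter operator]{The $b$-Whittaker transform and boundary values of the Baxter operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $b$-Whittaker functions diagonalize the modular $q$-deformed open Toda chain of type $\gl_n$. Schrader and Shapiro proved that the integral transform they define is unitary and turns the Toda Hamiltonians into elementary symmetric functions. We give a simpler proof, in which the Baxter operator is treated as a resolvent. Its boundary value on the spectrum is the recursion operator of the Givental formula, and Stone's formula then carries the Plancherel theorem from rank $n$ to rank $n+1$. The only special function integral we use is the Fourier transform of the quantum dilogarithm.
\end{abstract}

\maketitle

\section{Introduction}

Kostant~\cite{Kos79} found that the eigenfunctions of the quantum open Toda chain are the Whittaker functions of a semisimple Lie group. The spectral problem for the chain thereby becomes a Plancherel theorem, and in this form it was solved by Semenov-Tian-Shansky~\cite{Sem94}. Passing to a quantum group replaces the Toda Hamiltonians by the difference operators of Etingof~\cite{Eti99} and Sevostyanov~\cite{Sev99}. For $\gl_n$ and $q=e^{\pi ib^2}$ with $b>0$, their joint eigenfunctions were constructed by Kharchev, Lebedev, and Semenov-Tian-Shansky~\cite{KLS02}. These are the \emph{$b$-Whittaker functions}.

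The Plancherel theorem for these functions is due to Schrader and Shapiro~\cite{SS18}. It is the analytic input for their decomposition of tensor products of positive representations~\cite{SS17}, and for their approach to the modular functor conjecture of Fock and Goncharov. The purpose of this paper is to give it a simpler proof.

\begin{theorem}[\cite{SS18}]
\label{main}
Let $b>0$, and let $\Psi^{(n)}_{\bs\la}$ be the $b$-Whittaker function of Definition~\ref{def-whit}.
\begin{enumerate}
\item The formula
$$
\Wc[f](\bs\la)=\int_{\R^n}f(\bs x)\overline{\Psi^{(n)}_{\bs\la}(\bs x)}\,d\bs x,
$$
for rapidly decaying $f$, determines a unitary operator from $L^2(\R^n)$ onto the space $L^2_{\mathrm{sym}}(\R^n,m_n)$ of symmetric functions square-integrable for the Sklyanin measure~\eqref{sklyanin}.
\item For every $f$ in the Fock--Goncharov Schwartz space $\Sc$ we have $\Wc[H_kf]=e_k\Wc[f]$. Here $H_k$ is the $k$-th Toda Hamiltonian, and $e_k(\bs\la)$ is the $k$-th elementary symmetric function of $e^{2\pi b\la_1},\dots,e^{2\pi b\la_n}$.
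\end{enumerate}
\end{theorem}

The space $\Sc$ is that of the modular double, as in~\cite{FG09,Gon07,DKKSS24}. The definition printed in~\cite{SS18} mentions only one half of the double. For $b\le1$ our proof covers that reading too, while for $b>1$ both halves are needed for the statement to be true; see Remark~\ref{rem-half}.

In~\cite{SS18}, completeness and orthogonality are established separately, each by regularizing a multiple integral and following the poles that pinch its contour. The argument draws on the Dehn twist operator, on analogs of Stade's integrals, on the Mellin--Barnes representation, and on the asymptotics of $\Psi^{(n)}_{\bs\la}$. Part~(2) is deduced there from a density theorem for $\Sc$. Other proofs for related models also go through multidimensional delta sequences: see~\cite{Koz15} for the undeformed chain, \cite{DKM18} for the modular {\it XXZ} magnet, and~\cite{BK24} for the Ruijsenaars system. The most economical of them is the method of Derkachov, Kozlowski, and Manashov~\cite{DKM21}, outlined for the undeformed Toda chain and carried out for spin chains, which obtains the delta sequences from Gustafson's integrals. None of these ingredients is needed below.

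Our starting point is Stone's formula: the spectral density of a vector $f$ for a self-adjoint operator $H$ is the limit of $\frac\eps\pi\|(H-t-i\eps)^{-1}f\|^2$. We use a normalized Baxter operator $R_n(t)$ in place of the resolvent, and describe it in two ways. First, the Baxter equation forces $R_n(t)$ to have the form $\prod_j\gamma(\hat\la_j-t)$, where the $\hat\la_j$ are commuting self-adjoint operators and $\gamma$ is an explicit function with a simple pole at the origin. Second, $R_{n+1}(t)$ has a bounded kernel, which tends to that of the Givental recursion when the last variable goes to $-\infty$. Computing $\lim4\pi\eps\|R_{n+1}(t+i\eps)^*f\|^2$ from both descriptions gives the inductive step for completeness, with the Sklyanin measure coming from $|\gamma|^{-2}$. Since this identifies the whole spectral measure of $f$, orthogonality follows in a few lines.

Several ingredients are borrowed. The product formula for the Baxter operator, the derivation of its commutativity from the pentagon identity, its kernel, and the Givental-type formula are from~\cite{SS18}; we reprove what we use. That recursion operators are degenerations of Baxter kernels is known from~\cite{DKM01,GKLO06}. For $n=2$ the theorem goes back to Kashaev~\cite{Kas01}, and Takhtajan and Faddeev~\cite{TF15} derived it from an explicit resolvent, which is the closest precedent for our method. The first half of Lemma~\ref{mutation} is the contour shift of~\cite{Gon07}. Beyond the properties of the quantum dilogarithm listed in Section~\ref{sec-dilog}, we assume only standard analysis.

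\section{Non-compact quantum dilogarithms and difference operators}

Throughout the paper we write
$$
\omega=\frac{b+b^{-1}}2,\qquad c_b=i\omega,\qquad q=e^{\pi ib^2},\qquad \zeta=e^{\pi i(1-4c_b^2)/12},\qquad r_+=\max(r,0).
$$

\begin{notation}
As in~\cite{SS18}, vectors are set in boldface, $\us x$ is the sum of the coordinates of $\bs x$, and $\bs x'$ is $\bs x$ with its last coordinate removed. We put $\|\bs x\|=\max_j|x_j|$, and call $f$ \emph{rapidly decaying} if $(1+\|\bs x\|)^Mf\in L^2$ for all $M$.
\end{notation}

\subsection{The quantum dilogarithm}
\label{sec-dilog}

The function
$$
\varphi(z)=\exp\left(\frac14\int_{\R+i0}\frac{e^{-2izt}}{\sinh(bt)\sinh(b^{-1}t)}\frac{dt}t\right),\qquad|\Im z|<\omega,
$$
is unchanged by $b\mapsto b^{-1}$ and extends meromorphically to $\C$. We use the following facts~\cite{FKV01,Kas01}.

\begin{itemize}
\item[]{\bf Poles and zeros.} The poles are the points $c_b+ibj+ib^{-1}k$ with integers $j,k\ge0$, and the zeros are their negatives. Those at $\pm c_b$ are simple.

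\item[]{\bf Unitarity and functional equations.} We have $\overline{\varphi(z)}\varphi(\bar z)=1$ and
\begin{equation}
\label{func}
\varphi(z-ib^{\pm1}/2)=\big(1+e^{2\pi b^{\pm1}z}\big)\varphi(z+ib^{\pm1}/2).
\end{equation}

\item[]{\bf Asymptotics.} Uniformly in horizontal strips, $\varphi(z)\to1$ as $\Re z\to-\infty$, and $\varphi(z)e^{-\pi iz^2}$ tends to a constant of modulus one as $\Re z\to+\infty$. Hence, on a closed horizontal strip containing no poles of $\varphi^{\pm1}$,
\begin{equation}
\label{bound}
|\varphi(z)|^{\pm1}\le Ce^{\mp2\pi(\Re z)_+\Im z}.
\end{equation}

\item[]{\bf Pentagon identity.} For a canonical pair of self-adjoint operators with $[p,x]=\frac1{2\pi i}$,
\begin{equation}
\label{pentagon}
\varphi(p)\varphi(x)=\varphi(x)\varphi(p+x)\varphi(p).
\end{equation}

\item[]{\bf Fourier transform.} Put $\kappa(r)=\varphi(r-c_b/2)^{-1}$ and $\gamma(z)=e^{\pi\omega z}\varphi(z+c_b)$. Then
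\begin{equation}
\label{fourier}
\int_\R\kappa(r)e^{2\pi irz}\,dr=\zeta\gamma(z)\qquad\text{for}\quad-\omega/2<\Im z<0.
\end{equation}
\end{itemize}

Formula~\eqref{fourier} is the usual Fourier transform of $\varphi(r-c_b)^{-1}$ with the contour moved to $\R+c_b/2$. On the real line, $|\kappa(r)|\le Ce^{-\pi\omega r_+}$ and $\kappa(r)\to1$ as $r\to-\infty$.

\subsection{The Sklyanin measure}

Unitarity and~\eqref{func} give, for real $z$,
\begin{equation}
\label{gamma}
|\gamma(z)|^{-2}=e^{-2\pi\omega z}\frac{\varphi(z-c_b)}{\varphi(z+c_b)}=\sigma(z),\qquad\text{where}\quad\sigma(z)=4\sinh(\pi bz)\sinh(\pi b^{-1}z).
\end{equation}

\begin{defn}
The \emph{Sklyanin measure} on $\R^n$ has density
\begin{equation}
\label{sklyanin}
m_n(\bs\la)=\frac1{n!}\prod_{j<k}\sigma(\la_j-\la_k).
\end{equation}
\end{defn}

\subsection{Difference operators}

Let $p_j=\frac1{2\pi i}\partial/\partial x_j$. A \emph{linear form} is a real linear combination of the $x_j$ and $p_j$, viewed as a self-adjoint operator in $L^2(\R^n)$. For two linear forms we set $(\ell,\ell')=2\pi i[\ell,\ell']\in\R$, so that
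$$
e^{2\pi is\ell}F(\ell')=F\big(\ell'+s(\ell,\ell')\big)e^{2\pi is\ell}\qquad\text{for}\quad s\in\R.
$$
Let $\Dc$ be the common domain of all the operators $e^\ell$. By the Weyl relations, $\Dc$ is preserved by $e^{z\ell}$ for $z\in\C$, and for $w\in\Dc$ the vectors $e^{\ell'}e^{z\ell}w$ are entire in $z$.

A vector $f$ lies in $\dom e^{2\pi\beta\ell}$, where $\beta>0$, exactly when $e^{2\pi is\ell}f$ extends continuously to the strip $-\beta\le\Im s\le0$ and holomorphically to its interior. Continuing the last display to $s=-i\beta$ therefore gives the \emph{shift rule}
\begin{equation}
\label{shift}
e^{2\pi\beta\ell}F(\ell')f=F(\ell'-i\beta d)\,e^{2\pi\beta\ell}f,\qquad d=(\ell,\ell'),
\end{equation}
including the fact that the left side is defined. Here $F$ is holomorphic on the closed strip between $\R$ and $\R-i\beta d$. It must either be bounded there, with $f\in\dom e^{2\pi\beta\ell}$, or grow at most exponentially, with $f\in\Dc$.

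\begin{lemma}
\label{core}
Let $\Gc\subset\Dc$ be the span of the Gaussians $e^{-\alpha|\bs x|^2+\bs\beta\cdot\bs x}$ with $\alpha>0$ and $\bs\beta\in\C^n$. If $f$ lies in the domains of finitely many operators $e^\ell$, there are $w_j\in\Gc$ such that $w_j\to f$ and $e^\ell w_j\to e^\ell f$ for each of them.
\end{lemma}

\begin{proof}
Put $M_\delta=e^{-\delta|\bs x|^2}e^{-\delta|\bs p|^2}$. By~\eqref{shift}, $e^\ell M_\delta f$ is obtained by applying to $e^\ell f$ the same two Gaussians with arguments shifted by fixed imaginary vectors. It therefore tends to $e^\ell f$ as $\delta\to0$, and it suffices to approximate $M_\delta f$. Now $M_\delta$ preserves the dense subspace $\Gc$. Moreover $e^\ell M_\delta$ is bounded, as one sees by splitting $e^\ell$ into its position and momentum parts and moving the latter past the first Gaussian.
\end{proof}

A \emph{difference operator} is a finite linear combination $B$ of operators $e^\ell$, with domain $\Dc$. By Lemma~\ref{core}, the closure $\overline B$ acts term by term on any vector lying in the domains of all the terms. Also, $\overline B$ and $B^*$ do not change if $\Dc$ is replaced by $\Gc$.

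\section{Baxter $Q$-operators and their joint spectrum}

In this section we obtain the two descriptions of the Baxter operator announced in the introduction. The $b$-Whittaker functions play no role yet.

\subsection{Commutativity}

Put $V_1=1$ and $T_1(u)=\varphi(p_1+u)$. For $k\ge2$ put $V_k=\varphi(x_k-x_{k-1})$ and
\begin{equation}
\label{T}
T_k(u)=\varphi(p_k+x_k-x_{k-1}+u)\varphi(p_k+u)=V_k^{-1}\varphi(p_k+u)V_k,
\end{equation}
where the second equality is~\eqref{pentagon}.

\begin{defn}
The \emph{Baxter operator} is $Q_n(u)=T_1(u)\cdots T_n(u)$.
\end{defn}

For real $u$ it is unitary and commutes with $\us p$, and it tends strongly to $1$ as $u\to-\infty$. By~\eqref{bound} it extends to a strongly continuous family of bounded operators on $0\le\Im u<\omega$. This family is holomorphic in the interior and uniformly bounded on closed substrips.

\begin{prop}
\label{commute}
The operators $Q_n(u)$, $0\le\Im u<\omega$, lie in a commutative von Neumann algebra.
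\end{prop}

\begin{proof}
By analytic continuation it suffices to show that $Q_n(u)$ and $Q_n(v)$ commute for real $u,v$. The form $\ell=p_{k+1}+x_{k+1}-x_k$ commutes with $V_k$, and $(\ell,p_k)=1$. Write~\eqref{pentagon} for the pair $\ell+u$, $p_k+v$, conjugate it by $V_k$, and multiply on the right by $\varphi(p_{k+1}+u)$. This gives
$$
T_{k+1}(u)T_k(v)=T_k(v)S(u+v)T_{k+1}(u),\qquad S(z)=V_k^{-1}\varphi(\ell+p_k+z)V_k.
$$
Since $T_{k+1}$ commutes with $T_j$ for $j<k$, we get
$$
Q_{k+1}(u)Q_{k+1}(v)=Q_k(u)Q_k(v)\cdot S(u+v)\cdot T_{k+1}(u)T_{k+1}(v).
$$
The first factor is symmetric in $u,v$ by induction, and the last one by~\eqref{T}.
\end{proof}

\subsection{Toda Hamiltonians and the Baxter equation}

Set $\ell_{2k-1}=p_k$ and $\ell_{2k}=p_{k+1}+x_{k+1}-x_k$, so that $Q_n(u)=\varphi(\ell_1+u)\cdots\varphi(\ell_{2n-1}+u)$. For $j<c$ we have $(\ell_j,\ell_c)=-1$ if $j=c-1$, or if $c$ is even and $j=c-2$; otherwise $(\ell_j,\ell_c)=0$. Call $J\subset\{1,\dots,2n-1\}$ \emph{free} if the forms $\ell_j$, $j\in J$, commute, and write $\ell_J$ for their sum.

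\begin{defn}
The \emph{Toda Hamiltonians} and their generating function are
$$
H_k=H_k^{(n)}=\sum_{J\text{ free},\ |J|=k}e^{2\pi b\ell_J},\qquad A(u)=\sum_{k=0}^ne^{2\pi bku}H_k.
$$
\end{defn}

In particular $H_0=1$ and $H_n=e^{2\pi b\us p}$. Sorting free sets by their largest element gives
$$
H^{(n+1)}_k=H^{(n)}_k+e^{2\pi bp_{n+1}}H^{(n)}_{k-1}+e^{2\pi b(p_{n+1}+x_{n+1}-x_n)}H^{(n-1)}_{k-1},
$$
so these are the Hamiltonians of~\cite{SS18}. Let us abbreviate
$$
Q=Q_n(0),\qquad Q_+=Q_n(ib/2),\qquad X=e^{-2\pi b\us x},\qquad B=X^{1/2}A(0)X^{1/2}.
$$
Since $(-\us x,\ell_c)=1$ for all $c$, conjugation by $X^{iu/b}$ with $u$ real takes $Q$ to $Q_n(u)$ and $A(0)$ to $A(u)$. For the same reason, \eqref{shift} applied to each factor of $Q_+$ gives
\begin{equation}
\label{half}
X^{1/2}Q_+f=QX^{1/2}f\qquad\text{for}\quad f\in\dom X^{1/2}.
\end{equation}

\begin{lemma}
\label{mutation}
We have $\overline B\subset Q^{-1}XQ$, with equality if $b\le1$.
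\end{lemma}

\begin{proof}
Let $B_c$ be the sum of $e^{2\pi b(\ell_J-\us x)}$ over the free sets $J\subset\{1,\dots,c\}$. Then $\overline{B_0}=X$ and $B_{2n-1}=B$. Fix $c\ge1$ and put $\ell=\ell_c$. It suffices to show that $\overline{B_c}\subset\varphi(\ell)^{-1}\overline{B_{c-1}}\varphi(\ell)$, with equality if $b\le1$.

A free set $J\subset\{1,\dots,c-1\}$ contains at most one $j$ with $(\ell_j,\ell)\ne0$. Hence $(\ell_J-\us x,\ell)$ equals $1$ if $J\cup\{c\}$ is free, and $0$ otherwise. Write $B_{c-1}=P+N$, where $P$ collects the terms with pairing $0$ and $N$ those with pairing $1$. By~\eqref{func},
$$
B_c=P+(1+q^{-1}e^{2\pi b\ell})N=P+\frac{\varphi(\ell-ib)}{\varphi(\ell)}N.
$$
Let $w\in\Dc$. As $\varphi$ has no poles in the lower half-plane, \eqref{shift} gives
$$
\overline{B_{c-1}}\varphi(\ell)w=\varphi(\ell)Pw+\varphi(\ell-ib)Nw=\varphi(\ell)B_cw,
$$
and the inclusion follows.

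Now let $b\le1$, so that $b\le\omega$. The only possible pole of $1/\varphi$ in the strip $-b\le\Im z\le0$ is $-c_b$, which lies on its edge when $b=1$. For $\delta>0$ the function $r_\delta(z)=(z+c_b)/(z+c_b+i\delta)$ is bounded by $1$ on this strip, and $r_\delta/\varphi$ is holomorphic there. By~\eqref{shift},
$$
\overline{B_c}\,r_\delta(\ell)\varphi(\ell)^{-1}w=\varphi(\ell)^{-1}\big(r_\delta(\ell)Pw+r_\delta(\ell-ib)Nw\big).
$$
As $\delta\to0$, both $r_\delta(\ell)$ and $r_\delta(\ell-ib)$ tend strongly to $1$. Hence $\overline{B_c}\varphi(\ell)^{-1}w=\varphi(\ell)^{-1}B_{c-1}w$, which gives the opposite inclusion.
\end{proof}

\begin{prop}
\label{baxter}
For $w\in\Dc$, the function $u\mapsto Q_n(u)w$ extends holomorphically to the strip $-b<\Im u<\omega$, with at most exponential growth on closed substrips, and
$$
Q_n(u-ib/2)w=Q_n(u+ib/2)A(u)w\qquad\text{for}\quad u\in\R.
$$
\end{prop}

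\begin{proof}
For $-b\le\Im u\le0$ put $w_u=X^{-iu/b}w\in\Dc$. By Lemma~\ref{mutation} we have $XQw_u=QBw_u$, so $Qw_u$ is holomorphic in the graph norm of $X$. Since $0\le\Re(iu/b)\le1$, we may define $Q_n(u)w=X^{iu/b}Qw_u$. Its norm is at most $\|w_u\|+\|Bw_u\|$, which grows at most exponentially. The two definitions of $Q_n(u)w$ agree on $\R$, so they glue holomorphically. Next, by~\eqref{half} and Lemma~\ref{mutation},
$$
X^{1/2}Q_+A(0)w=QBX^{-1/2}w=XQX^{-1/2}w=X^{1/2}Q_n(-ib/2)w.
$$
This proves the equation for $u=0$. Conjugating by $X^{iu/b}$ gives the general case.
\end{proof}

\subsection{The joint spectrum}

Given a projection-valued measure $E$ on $\R^n/S_n$ and a symmetric Borel function $F$, we write $F(\hla)=\int F\,dE$.

\begin{prop}
\label{spectrum}
There is a projection-valued measure $E$ on $\R^n/S_n$, the same for $b$ and $b^{-1}$, such that
$$
Q_n(u)=\prod_{j=1}^n\varphi(\hat\la_j+u)\quad\text{for }0\le\Im u<\omega,\qquad\us p=\sum_{j=1}^n\hat\la_j,\qquad H_k\subset e_k(\hla).
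$$
\end{prop}

\begin{proof}
The first two identities are unchanged by $b\mapsto b^{-1}$. In proving them we may thus assume $b\ge1$, so that $b\ge\omega$. By Proposition~\ref{commute} there is a unitary map $f\mapsto\tilde f$ onto a space $L^2(\Omega)$ under which $\us p$ and all $Q_n(u)$ become multiplication operators. Fix $w\in\Dc$ and work on the subset of $\Omega$ where $\tilde w\ne0$; countably many such subsets cover $\Omega$ up to a null set. Put
$$
\chi(u)=\widetilde{Q_n(u)w}/\tilde w,\qquad a(u)=\sum_{k=0}^ne^{2\pi bku}\,\widetilde{H_kw}/\tilde w.
$$
For $\Im u\ge0$, $\chi(u)$ is the multiplier of $Q_n(u)$. Expanding $Q_n(u)w$ in Taylor series, we may choose representatives so that $\chi$ is holomorphic in $|\Im u|<\omega$ at almost every point of $\Omega$. By unitarity, Proposition~\ref{baxter} and Fubini's theorem, at almost every point we also have:
\begin{enumerate}
\item[(i)] $|\chi(u)|=1$ for real $u$;
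\item[(ii)] $\chi(u-ib/2)=a(u)\chi(u+ib/2)$ for $|\Im u|<1/(2b)$;
\item[(iii)] $e^{-C|u|}\chi(u)$ is square-integrable over the strip $|\Im u|\le b/2$, for some $C$.
\end{enumerate}
Here (i) and (ii) are obtained first for rational $u$, and then by analyticity.

By (i) we have $\chi(u)\overline{\chi(\bar u)}=1$, so $\chi$ has no zeros. By (ii), $a$ has no zeros in $|\Im u|<1/(2b)$. But $a$ is a polynomial in $z=e^{2\pi bu}$, with constant term $1$ and leading coefficient $e^{2\pi b\us p}$, and this strip covers all $z$ outside $(-\infty,0]$. Therefore
$$
a(u)=\prod_{j=1}^n\big(1+e^{2\pi b(\la_j+u)}\big)\qquad\text{with}\quad\la_j\in\R,\quad\us\la=\us p.
$$
The unordered tuple $\bs\la$ is measurable. It does not depend on $w$, since $a(u)=|\chi(u+ib/2)|^{-2}$ for real $u$. Let $E$ be its spectral measure.

By (ii) and~\eqref{func}, the function $\theta(u)=\chi(u)/\prod_j\varphi(\la_j+u)$ has period $ib$ in the strip $|\Im u|<\omega$, whose width exceeds $b$. It is thus a Laurent series in $e^{2\pi u/b}$. By (iii), \eqref{bound} and Parseval's identity on vertical segments, this series is finite. Being bounded on $\R$, it is constant. The constant is $1$, because $Q_n(u)w\to w$ as $u\to-\infty$. This proves the first two identities.

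Finally, let $b>0$ be arbitrary and let $\Delta\subset\R^n/S_n$ be a bounded Borel set. By analytic continuation, $E(\Delta)Q_n(u)w=\prod_j\varphi(\hat\la_j+u)E(\Delta)w$ on the whole strip $-b<\Im u<\omega$. Proposition~\ref{baxter} and~\eqref{func} now give $E(\Delta)H_kw=e_k(\hla)E(\Delta)w$. Since $\Delta$ is arbitrary, $H_k\subset e_k(\hla)$.
\end{proof}

\subsection{The integral kernel}

For $\bs x,\bs y\in\R^n$ consider the bounded continuous function
$$
K_n(\bs x,\bs y)=\zeta^{-n}\prod_{k=1}^n\kappa(y_k-x_k)\prod_{k=1}^{n-1}\kappa(x_{k+1}-y_k)\varphi(y_{k+1}-y_k).
$$

\begin{prop}
\label{kernel}
For $0<\Im t<\omega/2$, the operator $R_n(t)=\prod_j\gamma(\hat\la_j-t)$ is bounded and has the integral kernel $e^{2\pi it(\us x-\us y)}K_n(\bs x,\bs y)$.
\end{prop}

\begin{proof}
Put $u=c_b-t$. For real $s$, Proposition~\ref{spectrum} and~\eqref{T} give
$$
\prod_{j=1}^ne^{2\pi is\hat\la_j}\varphi(\hat\la_j+u)=e^{2\pi is\us p}Q_n(u)=\prod_{k=1}^n\Big(\varphi(x_k-x_{k-1}+s)^{-1}\,e^{2\pi isp_k}\varphi(p_k+u)\,V_k\Big).
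$$
The last product is ordered from left to right, and its two outer factors are absent for $k=1$. Since $\Im u>\omega/2$, the bound~\eqref{bound} shows that both ends extend to bounded, strongly continuous families on $-\omega/2\le\Im s\le0$, holomorphic in the interior. Setting $s=-c_b/2$ and cancelling $e^{\pi\omega nt}$, we obtain
$$
R_n(t)=\gamma(p_1-t)\prod_{k=2}^n\Big(\kappa(x_k-x_{k-1})\,\gamma(p_k-t)\,V_k\Big).
$$
By~\eqref{fourier}, $\gamma(p_k-t)$ is convolution in the $k$-th variable with the integrable kernel $\zeta^{-1}e^{2\pi it(x_k-y_k)}\kappa(y_k-x_k)$. Composing the factors gives the result.
\end{proof}

\section{The $b$-Whittaker functions}

We now define the $b$-Whittaker functions and recover two facts about them from Proposition~\ref{kernel}, both times by sending a variable to $-\infty$.

\subsection{The Givental formula}

For $\bs x\in\R^{n+1}$ and $\bs y\in\R^n$ put $L_n(\bs x,\bs y)=K_n(\bs x',\bs y)\kappa(x_{n+1}-y_n)$, and let $L_0=1$. For $\bs x,\bs y\in\R^{n+1}$ we then have
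\begin{equation}
\label{KL}
K_{n+1}(\bs x,\bs y)=\zeta^{-1}L_n(\bs x,\bs y')\,\kappa(y_{n+1}-x_{n+1})\,\varphi(y_{n+1}-y_n),
\end{equation}
with the last factor omitted if $n=0$. Since $(y_k-x_k)_++(x_{k+1}-y_k)_+\ge(|y_k|-\|\bs x\|)_+$, the bound on $\kappa$ yields
\begin{equation}
\label{Lbound}
|L_n(\bs x,\bs y)|\le C\prod_{k=1}^ne^{-\pi\omega(|y_k|-\|\bs x\|)_+}.
\end{equation}

\begin{defn}
\label{def-whit}
The \emph{$b$-Whittaker functions} are given by $\Psi^{(1)}_\la(x)=e^{2\pi i\la x}$ and
\begin{equation}
\label{givental}
\Psi^{(n+1)}_{\bs\mu,t}(\bs x)=\int_{\R^n}e^{2\pi it(\us x-\us y)}L_n(\bs x,\bs y)\Psi^{(n)}_{\bs\mu}(\bs y)\,d\bs y.
\end{equation}
\end{defn}

\begin{lemma}
\label{converge}
The integrals~\eqref{givental} converge absolutely. For real $\bs\la$, the function $\Psi^{(n)}_{\bs\la}(\bs x)$ is bounded by a polynomial in $\|\bs x\|$. It is holomorphic in $\bs\la$ in a tube around $\R^n$, and is bounded there locally uniformly in $\bs x$.
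\end{lemma}

\begin{proof}
By~\eqref{Lbound}, integration against $|L_n|$ takes $(1+\|\bs y\|)^M$ to $O\big((1+\|\bs x\|)^{M+n}\big)$. For $0<a<\pi\omega$ it takes $e^{a\|\bs y\|}$ to $O(e^{2a\|\bs x\|})$. The first estimate handles real $\bs\la$ by induction. The second gives $|\Psi^{(n)}_{\bs\la}(\bs x)|\le Ce^{C_n\delta\|\bs x\|}$ when $\|\Im\bs\la\|\le\delta$ and $\delta$ is small, with the integrals converging uniformly in $\bs\la$.
\end{proof}

\begin{remark}
This is the function defined in~\cite{SS18}. There the factors $\kappa$ are replaced by $\varphi(y_k-x_k-c_b)^{-1}$ and $\varphi(x_{k+1}-y_k)^{-1}$, the contour is $(\R+i0)^n$, and there is a prefactor $e^{\pi ic_b(nt-\us\mu)}$. Shifting all arguments of $\Psi^{(n)}_{\bs\mu}$ by $s$ multiplies it by $e^{2\pi is\us\mu}$. So the simultaneous shift $y_k\mapsto y_k+c_b/2$, which crosses no poles, cancels the prefactor and gives~\eqref{givental}.
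\end{remark}

\subsection{Symmetry in the spectral variables}

\begin{prop}
\label{symmetry}
The function $\Psi^{(n)}_{\bs\la}(\bs x)$ is symmetric in $\bs\la\in\R^n$.
\end{prop}

\begin{proof}
By induction and Fubini's theorem, it suffices to show that for $\bs x\in\R^{n+1}$ and $\bs z\in\R^{n-1}$ the integral
$$
J(t,s)=\int_{\R^n}e^{2\pi it(\us x-\us y)}e^{2\pi is(\us y-\us z)}L_n(\bs x,\bs y)L_{n-1}(\bs y,\bs z)\,d\bs y
$$
is symmetric in $t,s\in\R$. The operators $R_{n+1}(t+i\eps)$ and $R_{n+1}(s+i\eps)$ commute. Up to the factor $e^{-2\pi\eps(\us x-\us v)}$, the kernel of their product is the absolutely convergent integral
$$
\int_{\R^{n+1}}e^{2\pi it(\us x-\us y)}e^{2\pi is(\us y-\us v)}K_{n+1}(\bs x,\bs y)K_{n+1}(\bs y,\bs v)\,d\bs y.
$$
It is continuous in $\bs x,\bs v$, hence symmetric in $t,s$ at every point. Take $\bs v=(\bs z,-M,-M)$ and substitute $y_{n+1}=r-M$. By~\eqref{KL}, the integrand becomes the product of the integrand of $J(t,s)$ in the variables $\bs y'$, of
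$$
\zeta^{-3}\varphi(0)\,e^{2\pi i(t+s)M}\cdot e^{2\pi i(s-t)r}\kappa(r)\kappa(-r),
$$
and of
$$
\kappa(r-M-x_{n+1})\,\varphi(r-M-y_n)\,\kappa(-M-y_n)\,\varphi(-M-z_{n-1}),
$$
where the last factor is absent for $n=1$. The last line is bounded and tends to $1$ as $M\to\infty$. By dominated convergence, the product
$$
J(t,s)\int_\R e^{2\pi i(s-t)r}\kappa(r)\kappa(-r)\,dr
$$
is symmetric in $t,s$. The integral over $r$ is an even, real-analytic function of $s-t$ which is not identically zero. As $J$ is continuous, it is symmetric.
\end{proof}

\subsection{Boundary values of the Baxter operator}

Fix $f\in L^2(\R^{n+1})$ with compact support. For $t\in\R$ and $0<\eps\le\omega/4$, put
$$
g_t(\bs y)=\int_{\R^{n+1}}e^{-2\pi it(\us x-\us y)}\overline{L_n(\bs x,\bs y)}f(\bs x)\,d\bs x,\qquad\xi_{t,\eps}=\sqrt{4\pi\eps}\,R_{n+1}(t+i\eps)^*f.
$$
By~\eqref{Lbound} the function $g_t$ on $\R^n$ decays exponentially, and by~\eqref{givental}
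\begin{equation}
\label{W-rec}
\Wc[f](\bs\mu,t)=\Wc[g_t](\bs\mu).
\end{equation}
We write $\hla$ and $\hmu$ for the spectral variables of Proposition~\ref{spectrum} in ranks $n+1$ and $n$.

\begin{prop}
\label{boundary}
The norms $\|\xi_{t,\eps}\|$ are bounded uniformly in $t$ and $\eps$. For every symmetric $F\in C_c(\R^{n+1})$ we have
$$
\lim_{\eps\to0}\ha{F(\hla)\xi_{t,\eps},\xi_{t,\eps}}=\ha{F(\hmu,t)g_t,g_t}.
$$
\end{prop}

\begin{proof}
By Proposition~\ref{kernel} we have $\xi_{t,\eps}(\bs y)=\sqrt{4\pi\eps}\,e^{2\pi(it+\eps)y_{n+1}}G_\eps(\bs y)$, where
$$
G_\eps(\bs y)=\int e^{-2\pi(it+\eps)(\us x-y_1-\dots-y_n)}\overline{K_{n+1}(\bs x,\bs y)}f(\bs x)\,d\bs x.
$$
By~\eqref{KL} and~\eqref{Lbound},
$$
|G_\eps(\bs y)|\le C\exp\Big(-\frac{\pi\omega}2\sum_{k=1}^n|y_k|-\pi\omega(y_{n+1})_+\Big)
$$
with $C$ independent of $t$ and $\eps$. This proves the first claim, and shows that the region $y_{n+1}>0$ contributes $O(\eps)$ to $\|\xi_{t,\eps}\|^2$. Also by~\eqref{KL}, $G_\eps(\bs y',r/\eps)\to\zeta g_t(\bs y')$ for each $r<0$. Substituting $y_{n+1}=r/\eps$ and using dominated convergence, we find
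\begin{equation}
\label{escape}
\|\xi_{t,\eps}-\zeta g_t\otimes\eta_\eps\|\to0,\qquad\text{where}\quad\eta_\eps(y)=\sqrt{4\pi\eps}\,e^{2\pi(it+\eps)y}\,\mathbf 1_{y<0}.
\end{equation}

The unit vector $\eta_\eps$ escapes to $-\infty$, while its momentum distribution $\frac1\pi\frac{\eps}{(p-t)^2+\eps^2}$ concentrates at $t$. Hence, on a vector $g\otimes\eta_\eps$ with $g\in L^2(\R^n)$, the operators $V_{n+1}^{\pm1}$ act as $1$ and $\varphi(p_{n+1}+u)$ acts as $\varphi(t+u)$, up to errors tending to zero in norm. Since $Q_{n+1}(u)=Q_n(u)V_{n+1}^{-1}\varphi(p_{n+1}+u)V_{n+1}$, the relation
\begin{equation}
\label{factor}
\big\|F(\hla)(g\otimes\eta_\eps)-\big(F(\hmu,t)g\big)\otimes\eta_\eps\big\|\to0\qquad\text{for all }g\in L^2(\R^n)
\end{equation}
holds for $F_u(\bs\la)=\prod_j\varphi(\la_j+u)$ with $\Im u=b/2$. Using the adjoint operators, we see that it holds for $\overline{F_u}$ as well.

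The bounded symmetric functions satisfying~\eqref{factor} form a uniformly closed algebra. The $F_u$ are continuous on the locally compact space $[-\infty,\infty)^{n+1}/S_{n+1}$, vanish at infinity, and have no zeros. They separate its points, because $|F_u|^{-2}=\prod_j(1+e^{2\pi b(\la_j+\Re u)})$. By the Stone--Weierstrass theorem, \eqref{factor} holds for every symmetric $F\in C_c(\R^{n+1})$. Together with~\eqref{escape} and $|\zeta|=1$, this proves the proposition.
\end{proof}

\section{Unitarity of the $b$-Whittaker transform}

This section contains the proof of Theorem~\ref{main}.

\subsection{Completeness}

\begin{theorem}
\label{plancherel}
For every rapidly decaying $f$ and every bounded symmetric Borel function $F$,
$$
\ha{F(\hla)f,f}=\int_{\R^n}F(\bs\la)\,|\Wc[f](\bs\la)|^2\,m_n(\bs\la)\,d\bs\la.
$$
\end{theorem}

\begin{proof}
For $n=1$ we have $\hat\la_1=p_1$, and this is the Plancherel theorem for the Fourier transform. Assume the statement in rank $n$. In rank $n+1$ it suffices to treat compactly supported $f$. Indeed, the truncations of a rapidly decaying $f$ converge to it in $L^2$, and their transforms converge to $\Wc[f]$ pointwise by Lemma~\ref{converge}.

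Let $\nu$ be the finite symmetric measure on $\R^{n+1}$ with $\ha{F(\hla)f,f}=\int F\,d\nu$. Fix $M>0$ and put
$$
D_\eps(\bs\la)=4\pi\eps\int_{-M}^M\prod_{j=1}^{n+1}|\gamma(\la_j-t-i\eps)|^2\,dt.
$$
By the definition of $R_{n+1}$ we have $\int FD_\eps\,d\nu=\int_{-M}^M\langle F(\hla)\xi_{t,\eps},\xi_{t,\eps}\rangle\,dt$. Proposition~\ref{boundary} thus shows that $\int D_\eps\,d\nu$ is bounded. Combined with the inductive hypothesis for $g_t$ and with~\eqref{W-rec}, it also shows that
\begin{equation}
\label{limit}
\lim_{\eps\to0}\int FD_\eps\,d\nu=\int_{\R^{n+1}}F(\bs\la)\,|\Wc[f](\bs\la)|^2\,m_n(\bs\la')\,d\bs\la
\end{equation}
for every symmetric $F\in C_c\big((-M,M)^{n+1}\big)$.

We now compute the same limit directly. Near the real axis the function $z\gamma(z)$ is holomorphic and has no zeros, and by~\eqref{gamma} its modulus at $z=0$ is $1/2\pi$. Thus for real $z$ and small $\eps$,
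$$
4\pi\eps\,|\gamma(z-i\eps)|^2=\frac1\pi\frac\eps{z^2+\eps^2}\,\rho(z,\eps),
$$
where $\rho$ is continuous and positive, and $\rho(0,0)=1$. If two coordinates of $\bs\la\in(-M,M)^{n+1}$ are equal, the values of $t$ within $\eps$ of them contribute at least a constant multiple of $\eps^{-2}$ to $D_\eps(\bs\la)$. By Fatou's lemma, $\nu$ gives no mass to such points. On compact subsets of $(-M,M)^{n+1}$ avoiding the diagonals, the Poisson kernels concentrate at distinct points, and by~\eqref{gamma} $D_\eps$ converges uniformly to
$$
D(\bs\la)=\sum_{j=1}^{n+1}\prod_{k\ne j}\frac1{\sigma(\la_k-\la_j)}.
$$
So for $F$ supported in such a subset, the left side of~\eqref{limit} is $\int FD\,d\nu$.

On the right side, $F\,|\Wc[f]|^2$ is symmetric by Proposition~\ref{symmetry}. We may therefore replace $m_n(\bs\la')$ by its average over $S_{n+1}$, which by~\eqref{sklyanin} equals $D(\bs\la)m_{n+1}(\bs\la)$. The function $D$ is symmetric, continuous and positive off the diagonals, and $M$ is arbitrary. Hence $d\nu=|\Wc[f]|^2m_{n+1}\,d\bs\la$.
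\end{proof}

\subsection{Orthogonality}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Taking $F=1$ in Theorem~\ref{plancherel}, we see that $\Wc$ extends to an isometry into $L^2_{\mathrm{sym}}(\R^n,m_n)$. By polarization, $\ha{F\Wc f,\Wc g}=\langle F(\hla)f,g\rangle$ for all $f,g\in L^2(\R^n)$ and bounded symmetric $F$. Expanding $\|F\Wc f-\Wc F(\hla)f\|^2$ by this rule gives zero, so
\begin{equation}
\label{intertwine}
\Wc F(\hla)=F\,\Wc.
\end{equation}
The range of $\Wc$ is thus closed and stable under multiplication by bounded symmetric functions. Take any $f\ne0$ with compact support. Then $\Wc[f]$ is nonzero, and it is real-analytic by Lemma~\ref{converge}, so it vanishes only on a null set. Its multiples $F\Wc[f]$ are therefore dense in $L^2_{\mathrm{sym}}(\R^n,m_n)$, and $\Wc$ is onto.
\end{proof}

\subsection{The Hamiltonians on the Schwartz space}

Let $\mathbb L$ be the algebra of universally Laurent elements for the Toda quiver of~\cite{SS18}, realized by difference operators, and let $\mathbb L^\vee$ be its counterpart for $b^{-1}$. The \emph{Fock--Goncharov Schwartz space} $\Sc$ consists of those $f\in L^2(\R^n)$ for which $w\mapsto\ha{f,Yw}$ is an $L^2$-continuous functional on test functions, for every $Y\in\mathbb L\otimes\mathbb L^\vee$. The algebra acts on $\Sc$ by transposition. The space of test functions varies in the literature, but it always contains $\Gc$.

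In view of Lemma~\ref{core}, to say that $H_k$ acts on $\Sc$ is to say that $\Sc\subset\dom H_k^*$, that $H_k^*$ preserves $\Sc$, and that the action is by $H_k^*$. The same holds for the Hamiltonians $H_k^\vee$ with parameter $b^{-1}$. We use nothing else about $\Sc$.

\begin{lemma}
\label{domain}
Let $b\le1$. If $f\in\dom H_k^*$ for all $k$, then $f\in\dom e_k(\hla)$ for all $k$.
\end{lemma}

\begin{proof}
Put $h=\sum_kH_k^*f$. By Proposition~\ref{spectrum} and~\eqref{func} we have $Q_+^*Q_+=\big(\sum_ke_k(\hla)\big)^{-1}$. As the $e_k$ are positive, it suffices to prove that $f=Q_+^*Q_+h$.

By~\eqref{shift}, $H_ke^{-\delta\us x^2}=e^{-\delta(\us x-ikb)^2}H_k$ on $\Dc$, and by transposition the same rule holds for $H_k^*$ applied to $f$. So the vectors $f_\delta=e^{-\delta\us x^2}f$ and $h_\delta=\sum_kH_k^*f_\delta$ lie in the domains of all powers of $X$, and they converge to $f$ and $h$ as $\delta\to0$. We may therefore assume that $f$ and $h$ themselves lie in these domains.

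Then $B^*X^{-1/2}f=X^{1/2}h$. By Lemma~\ref{mutation} the operator $\overline B$ is self-adjoint, so $B^*=Q^{-1}XQ$. Using~\eqref{half} we get $XQX^{-1/2}f=QX^{1/2}h=X^{1/2}Q_+h$, that is, $Q_+h=X^{1/2}QX^{-1/2}f$. For $w\in\Dc$, another use of~\eqref{half} gives
$$
\ha{Q_+h,Q_+w}=\big\langle QX^{-1/2}f,\,QX^{1/2}w\big\rangle=\ha{f,w}.
$$
Hence $Q_+^*Q_+h=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By~\eqref{intertwine}, $\Wc$ carries $e_k(\hla)$ to multiplication by $e_k$. Taking adjoints in $H_k\subset e_k(\hla)$ gives $e_k(\hla)\subset H_k^*$. So we only need to show that $\Sc\subset\dom e_k(\hla)$. For $b\le1$ this is Lemma~\ref{domain}.

For $b>1$, apply the case just proved to $b^{-1}$. It shows that $H_1^\vee$ acts on $\Sc$ as $e_1^\vee(\hla)$, where $e_1^\vee=\sum_je^{2\pi\la_j/b}$. Since $H_1^\vee$ preserves $\Sc$, this space lies in the domain of every power of $e_1^\vee(\hla)$. It remains to note that $e_k\le\binom nk(e_1^\vee)^{kb^2}$.
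\end{proof}

\begin{remark}
\label{rem-half}
Let $\Sc'\supset\Sc$ be the space defined by $\mathbb L$ alone. For $b\le1$ we have proved part~(2) on $\Sc'$. For $b>1$ it fails there, already when $n=2$. To see this, put $y=x_2-x_1$, fix a Gaussian $w$, and let $f_a=\varphi(y-a)^{-1}w$ for $a\in\{0,i/b\}$.

An element of $\mathbb L$ stays Laurent under mutation at the vertex $y$, and hence under conjugation by $\varphi(y)$. So its part $Y_k$ that shifts $y$ by $-ikb$, $k>0$, is divisible on the left by the $i/b$-periodic function $\varphi(y-ikb)/\varphi(y)$. The dilogarithms in $\ha{Y_kw',f_a}$ then combine into $\varphi(y+a-ikb)$, which has no poles in $\Im y\le kb$ because $1/b<\omega$. Moving the contour shows that this pairing is $L^2$-continuous in the test function $w'$. Shifts in the other direction meet no poles, so $f_a\in\Sc'$.

The same contour shifts give $H_1^*f_a=\varphi(y-a)^{-1}H'w$, where $H'=e^{2\pi bp_2}+(1+qe^{2\pi by})e^{2\pi bp_1}$. Therefore
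$$
\langle H_1^*f_{i/b},f_0\rangle-\langle f_{i/b},H_1^*f_0\rangle=\ha{\theta H'w,w}-\ha{\theta w,H'w},\qquad\theta=\frac{\varphi(y)}{\varphi(y-i/b)}.
$$
The function $\theta$ has period $ib$, with simple poles at $c_b+ib\mathbb Z$. The second term of $H'$ contributes zero, since $1+qe^{2\pi by}$ cancels the pole at $c_b-ib$. The first contributes the residue at $y=c_b$, a nonzero multiple of a Gaussian integral. So $H_1^*$ is not symmetric on $\Sc'$, and no unitary operator takes it to multiplication by a real function.
\end{remark}

\end{document}
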